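\documentclass[12pt]{article}
\pdfoutput=1
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bi}{\begin{itemize}}
\newcommand{\ei}{\end{itemize}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\HH}{\mathbb{H}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Dominant wormholes for black hole evaporation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\abstract{Akers, Engelhardt, and Harlow have modeled an evaporating black hole by a sequence of $AdS_3$ wormholes with more and more exits, obtaining a Page curve from a competition between two geodesics. Their model assumes that these wormholes dominate the path integrals which are meant to prepare them, and also that no third geodesic is shorter. Can both assumptions be made true throughout the evaporation of an arbitrarily large black hole?

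In this note we show that they can. Our main tool is a bound on the action of every smooth saddle of pure three-dimensional gravity, handlebody or not, whose boundary is built from tubes and genus-zero junctions. Each tube which is not contractible in the bulk costs at least $c/12$ per unit length, minus a constant which does not depend on the genus. This gives a criterion for wormhole dominance which is uniform in the number of exits. We use it to construct a complete evaporation, from a pure black hole to pure radiation, in which the size of the Hawking quanta is independent of the size of the black hole. At every step the wormhole is the unique dominant saddle, the shortest geodesic gives exactly the expected Page curve, and the entropy of every set of previously emitted quanta is unchanged.}
\maketitle

\section{Introduction and review}
Unitarity requires the entropy of Hawking radiation to rise and then fall back to zero \cite{Page}. This behavior can now be obtained from quantum extremal surfaces \cite{Penington,AEMM,AMMZ}, whose use is in turn supported by replica wormholes \cite{PSSY,AHMST}. A particularly simple version of the story was given by Akers, Engelhardt, and Harlow \cite{AEH}. They take each Hawking quantum to be a black hole of horizon length $\ell$ in its own copy of $AdS_3$. After $n$ emissions the spatial geometry is an ``octopus'', a wormhole with $n$ legs and a head, and energy conservation fixes the horizon length of the head to be
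\be\label{Ln}
L_n=\sqrt{L_0^2-n\ell^2}.
\ee
Comparing the union $\gamma$ of the leg horizons with the head horizon $\gamma'$ gives the radiation entropy
\be\label{page}
S_R=\frac{1}{4G}\min\left(n\ell,L_n\right).
\ee
This model has since been developed in several directions \cite{Bhatt,BCMNR,secret,Gupta}.

There are two gaps in the argument for \eqref{page}. The first is acknowledged in \cite{AEH}: the octopus is dual to the CFT state only if it is the dominant saddle of the bulk path integral, and this was assumed. Wormholes with interesting entropies are known to fail this test \cite{MRW}. The second is that an octopus contains infinitely many other geodesics, so \eqref{page} is really just an upper bound. For example if a curve of length $\ell$ encloses all but one of the legs, which is compatible with any choice of horizon lengths, then $S_R\leq 2\ell/4G$ however large $n$ may be. Both issues depend on the interior moduli, whose number grows with $n$. So we need to ask: \textit{is there a fixed size of Hawking quantum for which a black hole of any size can evaporate through dominant saddles while obeying \eqref{page}?}

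Existing results on dominance do not settle this. In \cite{hot} the three-exit wormhole was argued to dominate at high temperature, using its entanglement structure and setting aside non-handlebodies. In \cite{MRWay} a family of genus two saddles was compared numerically. Appendix H of \cite{HO} conjectures dominance in a degeneration limit, again setting aside non-handlebodies. In hyperbolic geometry it is known that the renormalized volume becomes very negative only when curves which are contractible in the bulk are pinched \cite{BC,SW}, and there are quantitative estimates for this \cite{CGS,Giovannini}; see \cite{Schlenker} for a review. At fixed genus these ideas identify the dominant saddle sufficiently deep in a pinching limit. Their error terms however grow with the genus, and here the genus of the boundary surface reaches $L_0^2/\ell^2-1$. A competing saddle may differ from the octopus in just one place, so an error proportional to the genus swamps the difference in action unless $\ell$ grows with $L_0$.

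We will remove this difficulty by proving a bound whose error is proportional only to the number of places where the two saddles differ. This is theorem \ref{boundthm}, and theorem \ref{domthm} turns it into a criterion for dominance of a wormhole. The answer to the italicized question is then ``yes'':
\begin{theorem}\label{mainthm}
There is a number $\ell_0$ with the following property. For every $\ell>\ell_0$ and every integer $N\geq 6$, let $L_0=\ell\sqrt{N}$. Then there is a sequence of connected wormholes $X_0,\ldots,X_N$, where $X_n$ has $n$ legs of length $\ell$ and (for $n<N$) a head of length $L_n$, such that:
\bi
\item[(i)] Each $X_n$ is the unique dominant saddle. Every other smooth saddle with the same boundary has an action which is larger by at least $c(\ell-\ell_0)/600$.
\item[(ii)] The minimal geodesic homologous to the radiation gives exactly \eqref{page}. For $0<n<N$ it is unique, and is either $\gamma$ or $\gamma'$, unless $n\ell=L_n$.
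\item[(iii)] Every subset of the first $n$ legs has the same entropy in $X_{n+1}$ as in $X_n$.
\ei
\end{theorem}
Here and below the AdS radius is one and $c=3/2G$. We work in classical pure gravity, and as in \cite{AEH} we compute entropies with the HRT formula \cite{RT,HRT,LM}, which for our time-symmetric geometries means minimizing length on the symmetric slice. Property (iii) was not required in \cite{AEH}, but it has to hold if each emission acts only on the black hole and the new quantum.

\section{Multi-boundary wormholes}\label{wormsec}
Let $X$ be a compact oriented hyperbolic surface with geodesic boundary. Attaching a funnel to each boundary component gives a complete surface $X_\infty=\HH^2/\Gamma$. This is the time-symmetric slice of a wormhole, and the boundary components of $X$ are its horizons. The Euclidean wormhole is the handlebody $H=\HH^3/\Gamma$, whose conformal boundary $\Sigma$ is the double of $X_\infty$. The CFT path integral on half of $\Sigma$ prepares a state, and the path integral on $\Sigma$ computes its norm \cite{Krasnov,BHMMR}. By a \textit{filling} of $\Sigma$ we mean any complete, oriented, conformally compact hyperbolic three-manifold whose conformal boundary is identified with $\Sigma$. It may be disconnected, but it has no closed components. The wormhole is \textit{dominant} if every other filling has larger action.

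Wormholes with long horizons look like thickened graphs \cite{hot}. We will need an exact version of this picture, which is provided by the spine \cite{BE,CF}. The spine of $X$ is the graph of points with two or more shortest paths to $\partial X$. Collapsing these paths defines a map $\pi$ from $X$ to the spine. Each edge bisects the region between two boundary geodesics and projects to segments of equal length on both, and we use this projection to measure length along the edge. A horizon of length $L$ then runs along a closed non-backtracking path of length $L$.

For a pair of pants with cuffs of lengths $x,\ell,y$, the edge lengths are fixed by the cuff lengths. We need two cases:
\bi
\item If $x,\ell,y$ obey the strict triangle inequalities, the spine is a theta graph. Its edges have lengths
\be\label{uv}
u=\tfrac12(x+\ell-y),\qquad v=\ell-u,\qquad x-u,
\ee
and they lie between the cuffs $(x,\ell)$, $(\ell,y)$, and $(x,y)$ respectively.
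\item If $y\geq x+\ell$, the spine consists of two loops of lengths $x$ and $\ell$ joined by a \textit{stick} of length $\frac12(y-x-\ell)$. The cuff $y$ runs along both sides of the stick. We allow edges to have length zero, so the graph is always trivalent.
\ei

Now suppose that we have built a surface whose head has length $x$, and we glue on one of these pairs of pants to get a new leg of length $\ell$ and a new head of length $y$. We can glue the graphs as well, by mapping the cycle of length $x$ onto the old head path. In the first case this \textit{covers} an arc of length $u$ of the head path, joining its endpoints by a new edge of length $v$. The new leg runs along the covered arc and the new edge, while the new head runs along the new edge and the rest of the old head. In the second case it attaches a stick ending in a loop. The position of the arc or stick is the twist parameter of the gluing, so we may choose it freely. We will always put new vertices in the interiors of old edges.

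We call a graph $\cG$ obtained from a spine by zero or more such steps a \textit{skeleton} of the resulting surface $X$. The maps $\pi$ fit together into a homotopy equivalence $\pi:X\to\cG$, whose fiber over an interior point of an edge is an arc joining the horizons on the two sides of that edge. We extend $\pi$ to the funnels by orthogonal projection. The word ``cuff'' will refer both to the gluing curves and to the horizons.

The fibers give a lower bound on entropies, in the same way as the bit threads of \cite{FH}.
\begin{lemma}\label{threadlem}
For a set $A$ of exits, let $w(A)$ be the total length of those edges of $\cG$ which have an exit in $A$ on one side and an exit not in $A$ on the other. Any curve homologous to $A$ has length at least $w(A)$. If a union of closed geodesics attains this bound then it consists of cuffs, and these run along no other edge of positive length.
\end{lemma}
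\begin{proof}
The curve must meet every fiber over the edges counted by $w(A)$, so its image under $\pi$ covers them. Orthogonal projection onto a geodesic from a distance $d$ contracts lengths by at least a factor of $\cosh d$. Thus $\pi$ never increases length, and it strictly decreases length away from the cuffs.
\end{proof}

We say that a trivalent skeleton is \textit{$D$-sparse} if at each vertex at most one of the three edge ends belongs to an edge shorter than $D$. Edges shorter than $D$ will be called \textit{short} and the others \textit{long}. A sparse skeleton has short fibers, no matter how many pairs of pants have been stacked over it:
\begin{lemma}\label{thinlem}
If $\cG$ is $D$-sparse with $D\geq4$, then the fiber over a point at distance $r\geq2$ from the nearest vertex has length at most $35e^{-r}$.
\end{lemma}
\begin{proof}
First consider a single spine. Use Fermi coordinates $(s,h)$ based on a boundary geodesic. Its bisector with another boundary geodesic at distance $2h_0$ is the curve $\tanh h=\tanh h_0\cosh s$. Since $\tanh h<1$ at both ends of an edge, at a distance $d$ from the nearer end we have $\tanh h\leq 2e^{-d}$. For $d\geq2$ the fiber therefore has length $2h\leq5e^{-d}$.

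In general we pass to the universal covers of $X$ and $\cG$, the latter being a tree. The fiber over a point $p$ crosses each lift of each piece of $X$ at most once. The spines of these lifts embed isometrically in the tree, and each vertex of the tree is a vertex of exactly one of them. The length of the fiber is thus at most $5\sum_q e^{-d(p,q)}$, where $q$ runs over all vertices of the tree. There are $2\cdot2^j$ vertices lying $j$ edges beyond the edge which contains $p$. Of any two consecutive edges at least one is long, so these vertices have $d(p,q)\geq r+D\lfloor j/2\rfloor$. Hence
\be
\sum_q e^{-d(p,q)}\leq\frac{6e^{-r}}{1-4e^{-D}}\leq 7e^{-r},
\ee
which proves the lemma.
\end{proof}

\section{A bound on the action}\label{boundsec}
In this section $\Sigma$ is any closed oriented surface, not necessarily connected or reflection-symmetric, with a smooth metric $g$. We say that $g$ is \textit{$\Lambda$-regular} at a point if that point is the center of an embedded conformal disk $|z|<1$ on which $g=e^{2\phi}|dz|^2$ with $\|\phi\|_{C^2}\leq\Lambda$. We will assemble surfaces from three kinds of parts:
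\bi
\item A \textit{tube} is a flat cylinder of circumference $2\pi$, with coordinate $w=t+i\theta$.
\item A \textit{junction} of size $\Lambda$ is a genus-zero surface of area at most $\Lambda$, whose boundary circles have disjoint collars which are tubes of length two, and which is $\Lambda$-regular at distances greater than one from its boundary. It has at most $\Lambda/4\pi$ boundary circles.
\item A \textit{cap} is a rotationally symmetric disk, fixed once and for all, whose boundary has a collar which is a tube of length one.
\ei
A closed surface made from these parts is everywhere regular, with a constant depending only on $\Lambda$.

Suppose that $\Sigma$ consists of junctions joined by tubes of lengths $a_e\geq0$, with arbitrary twists. Let $H$ be the handlebody filling in which the circle around every tube is contractible. Given another filling $M$, we call a tube \textit{good} if its circle is contractible in $M$ and \textit{bad} otherwise. The set of bad tubes is $\cB(M)$.
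\begin{theorem}\label{boundthm}
For each $\Lambda$ there is a constant $a_*$ such that, for every surface built in this way from junctions of size $\Lambda$ and every filling $M$, the Euclidean actions obey
\be\label{bound}
I(M)-I(H)\geq\frac{c}{12}\sum_{e\in\cB(M)}(a_e-a_*).
\ee
If $\cB(M)$ is empty then $M=H$.
\end{theorem}
The important point is that $a_*$ depends neither on the number of junctions nor on the topology of $M$. The coefficient $c/12$ is optimal, since on a rectangular torus of length $\beta$ the two familiar saddles differ in action by $\frac{c}{12}(\beta-4\pi^2/\beta)$. Heuristically \eqref{bound} says that only a good tube benefits from the negative vacuum energy, as was emphasized in \cite{SW}. Our strategy is to cut the bad tubes and their adjacent junctions out of both saddles. What remains is the same in the two cases, so it cancels exactly.

We first recall some standard facts. A filling is determined by its topology relative to $\Sigma$ and by the conformal class of $g$, and it deforms smoothly as $g$ is varied \cite{Marden}. Each component of a filling is a quotient of $\HH^3$ by a torsion-free group, and its boundary is the quotient of an open set $\Omega\subset\hat{\mathbb{C}}$. We write $f$ for a local inverse of this covering map. Near infinity the bulk metric is \cite{Epstein,dHSS,KS}
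\be\label{FG}
ds^2=d\rho^2+\tfrac14\,g\big((e^\rho+e^{-\rho}Q)\,\cdot\,,(e^\rho+e^{-\rho}Q)\,\cdot\,\big),
\ee
where in a conformal chart
\be\label{Q}
gQ=-\kappa\, g-2\,\mathrm{Re}\Big[\big(\{f,z\}-2\partial^2\phi+2(\partial\phi)^2\big)dz^2\Big].
\ee
Here $\kappa$ is the Gauss curvature of $g$ and $\{f,z\}$ is the Schwarzian derivative. Let $N_\rho$ be the compact region inside a surface of constant $\rho$, and let $k$ be the average of the two principal curvatures of that surface. The renormalized volume
\be\label{W}
W(M,g)=\mathrm{Vol}(N_\rho)-\frac12\int_{\partial N_\rho}k\,dA+\pi\rho\,\chi(\Sigma)
\ee
is independent of $\rho$, and up to a multiple of $\chi(\Sigma)$ the action is $I=\frac{c}{6\pi}W$. Its variation is given by the holographic stress tensor \cite{dHSS,KS},
\be\label{var}
\delta W=-\frac18\int_\Sigma\mathrm{tr}\big[(Q-\mathrm{tr}\,Q)\,g^{-1}\delta g\big]\,dA.
\ee
In particular if we change the length $a$ of a tube we have
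\be\label{stretch}
\frac{dW}{da}=\frac12\,\mathrm{Re}\int_0^{2\pi}\{f,w\}\,d\theta,
\ee
where the integral can be taken around any circle of the tube. For thermal AdS, $f=e^w$ and this equals $-\pi/2$.

Finally we need the Kraus--Nehari inequality \cite{Nehari}: if $f$ is injective on a disk of radius $r$, then $|\{f,z\}|\leq6/r^2$ at its center. Our $f$ is injective on every embedded disk in $\Sigma$. \textit{Wherever $g$ is $\Lambda$-regular, $Q$ is therefore bounded by a constant which depends on $\Lambda$ but not on the filling.} This has two useful consequences.

\begin{lemma}\label{lowerlem}
If $g$ is everywhere $\Lambda$-regular, then every filling obeys $W(M,g)\geq-C(\Lambda)\,\mathrm{Area}(g)$.
\end{lemma}
\begin{proof}
Choose $\rho_0$, depending only on $\Lambda$, such that $e^{2\rho_0}\geq2\sup\|Q\|$. For $\rho\geq\rho_0$ the metric \eqref{FG} is nondegenerate, so following the normal geodesics inward gives a local isometry $\Sigma\times[\rho_0,\infty)\to M$. The surfaces of constant $\rho$ have principal curvatures between $1/3$ and $3$, so they are strictly convex.

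This map is injective. Otherwise there would be a largest value of $\rho$ at which it fails to be, and there two sheets of the same surface would touch while their outer sides stayed disjoint. That is impossible, since near the point of contact the outer side of each strictly convex sheet contains more than a half-space. We may therefore evaluate \eqref{W} at $\rho_0$. The volume is nonnegative, and the other two terms are bounded by a multiple of $\mathrm{Area}(g)$, using the Gauss--Bonnet theorem for the last one.
\end{proof}

\begin{lemma}\label{cutlem}
Suppose that $\Sigma$ contains a tube of length two whose middle circle is contractible in $M$. Cut along this circle and attach two caps. The new surface has a filling $\hat M$, obtained topologically by cutting $M$ along a disk, such that $|W(\hat M)-W(M)|\leq C_0$ for a universal constant $C_0$.
\end{lemma}
\begin{proof}
By \eqref{stretch} and the Kraus--Nehari inequality, $|dW/da|\leq6\pi$ for any tube of length at least two. We may thus first stretch our tube to $|t|<R$, for any universal $R$, and shorten the two halves again after cutting, all at a bounded cost.

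Since the circle is contractible, $f$ is single-valued and injective on the tube, and its image is disjoint from all of its translates in $\Omega$. Normalize $f$ by a M\"obius transformation so that the two components of the complement of its image contain $0$ and $\infty$, with $0$ on the side of negative $t$, and so that $f=1$ at $w=0$. Such maps form a normal family. As $R\to\infty$ any limit is an injective holomorphic function of $z=e^w$ from $\mathbb{C}^*$ to itself which has winding number one and fixes $1$, so it is $z$. For a large enough universal $R$, the coordinate $w'=\log f$ is therefore as close as we like to $w$ on $|t|\leq5$, together with any fixed number of derivatives.

By a small Weyl transformation supported in $|t|\leq4$ we can change $g$ to a metric $g'$ which equals $|dw'|^2$ for $|t|\leq2$. By \eqref{var} this changes $W$ by a bounded amount. The round circle $|f|=1$ is disjoint from its translates, so it bounds an embedded totally geodesic disk in $M$. Cut along this disk and glue a half-space of $\HH^3$ to each side, putting the cap metric on the two new disks at infinity. This gives a smooth filling $M'$ of a new surface. Near the cut the surfaces of constant $\rho$ are the same cylinders in $M$ as in the half-spaces, so each term of \eqref{W} is additive. The two half-spaces together make up one copy of $\HH^3$, and hence
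\be
W(M')=W(M,g')+W(\HH^3,\text{two caps}).
\ee
The last term is a universal constant.

It remains to compare the boundary of $M'$ with the surface we wanted, which was cut at $t=0$ instead of at $\mathrm{Re}\,w'=0$. Identify the two by a diffeomorphism which matches the caps, matches $w'$ with $w$ near the cut, and is the identity for $|t|\geq4$. The two metrics then agree outside of two bands of bounded area, and in these bands both are $C^4$-close to the flat metric. Interpolating linearly between them deforms $M'$ to the desired $\hat M$. The interpolating metrics are uniformly regular in the bands, so by \eqref{var} the cost is again bounded.
\end{proof}

Cutting along a disk does not change whether any other curve is contractible, by van Kampen's theorem, so the lemma can be applied repeatedly.

\begin{proof}[Proof of theorem \ref{boundthm}]
Suppose first that all tubes in some component of $\Sigma$ are good. Cutting them leaves a collection of spheres, and the only connected filling which has a sphere among its boundary components is $\HH^3$. This component of $\Sigma$ therefore bounds its own component of $M$, which is made of balls glued along disks and agrees with the corresponding component of $H$. This proves the last statement.

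Now let $b=|\cB(M)|>0$, and write $O(b)$ for any quantity bounded by $b$ times a function of $\Lambda$. At most $2b$ junctions meet a bad tube. At each of these junctions, use lemma \ref{cutlem} to cut through the collar of every good tube end, both in $M$ and in $H$. This takes $O(b)$ cuts, and it splits the surface as $\Sigma_1\sqcup\Sigma_2$. Here $\Sigma_1$ consists of the bad tubes and the junctions they meet, together with some caps. All tubes in $\Sigma_2$ are good, so by the previous paragraph $\Sigma_2$ is filled in the same way in both cases. Calling the two fillings of $\Sigma_1$ by the names $M_1$ and $H_1$, we have
\be\label{split}
W(M)-W(H)=W(M_1)-W(H_1)+O(b).
\ee

Next we bound $W(M_1)$ from below. The circle of a bad tube has infinite order in $\pi_1(M_1)$, so $f$ is injective on the \textit{universal cover} of the tube. Including the two collars, this cover is a strip of width $a_e+4$. On its middle line we thus have $|\{f,w\}|\leq24/(a_e+4)^2$, and \eqref{stretch} gives
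\be
\left|\frac{dW}{da_e}\right|\leq\frac{24\pi}{(a_e+4)^2}.
\ee
We can therefore shrink each bad tube to $a_e=0$ while changing $W$ by at most $6\pi$. The result is a regular surface of area $O(b)$, so lemma \ref{lowerlem} shows that
\be\label{M1}
W(M_1)\geq-O(b).
\ee

Finally we bound $W(H_1)$ from above. In $H_1$ the same tubes are contractible, so we can cut each of them through both of its collars at a total cost of $O(b)$. This leaves capped tubes and capped junctions, each filled by $\HH^3$. On a capped tube $f=e^w$, so by \eqref{stretch} it contributes $-\frac{\pi}{2}a_e$ plus a universal constant. A capped junction has metric $e^{2\phi}g_0$, with $g_0$ the unit round metric, for which $W=0$. Integrating \eqref{var} and using Onofri's inequality \cite{Onofri},
\be
W(\HH^3,e^{2\phi}g_0)=-\frac14\int\big(|\nabla\phi|^2+2\phi\big)dA_0\leq-\pi\log\frac{\mathrm{Area}}{4\pi}\leq0,
\ee
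since a collar already has area $4\pi$. Therefore
\be\label{H1}
W(H_1)\leq-\frac{\pi}{2}\sum_{e\in\cB(M)}a_e+O(b).
\ee
Combining \eqref{split}, \eqref{M1}, and \eqref{H1} and multiplying by $c/6\pi$ gives \eqref{bound}.
\end{proof}

As a first application, consider a wormhole made by identifying pairs of semicircles with centers $p,p'$ and radii $r,r'$ via $(z-p)(z'-p')=-rr'$. Shrinking the radii with the centers held fixed gives one fixed junction with tubes of diverging length. The wormhole therefore eventually dominates all other fillings, including non-handlebodies. This is a limit of the kind for which dominance was conjectured in \cite{HO}.

\section{A criterion for dominance}
We now translate theorem \ref{boundthm} into a statement about the spatial slice of a wormhole.
\begin{theorem}\label{domthm}
There is a universal constant $D_0$ with the following property. If $X$ has a $D$-sparse skeleton with $D>D_0$, then every filling $M$ other than the wormhole $H$ obeys
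\be
I(M)-I(H)\geq\frac{c}{12}(D-D_0).
\ee
\end{theorem}
\begin{proof}
We first show that $\Sigma$ is made of tubes and junctions of a universal size. Fix a universal $r_0$ for which $\epsilon=35e^{-(r_0-1)}$ is small, set $r_1=2r_0+6$, and assume that $D\geq r_1$.

Consider an edge $e$ of length $|e|\geq r_1$, and let $\beta$ and $\beta'$ be the horizon segments on its two sides. For $r_0\leq s\leq|e|-r_0$, let $\lambda(s)$ be the complete geodesic in $X_\infty$ which is orthogonal to $\beta$ at position $s$ along the edge. By lemma \ref{thinlem}, $\beta$ and $\beta'$ stay within $\epsilon$ of each other from $s-1$ to $s+1$. Thus $\lambda(s)$ crosses $\beta'$ within $O(\epsilon)$ of position $s$, at an angle $\frac\pi2+O(\epsilon)$, and in both directions it then runs out through a funnel. In each funnel it projects to within $O(\epsilon)$ of its entry point. The whole of $\lambda(s)$ therefore lies over an $O(\epsilon)$ neighborhood of the point $s$ of $e$, and like a fiber of $\pi$ it runs from one side of $e$ to the other. It follows that these geodesics sweep out an embedded strip, and that the strips for different edges are disjoint.

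A geodesic in $\HH^2$ doubles to a round circle on the boundary of $\HH^3$, and the strip between two geodesics with a common perpendicular of length $a$ doubles to a tube of length $a$. The circle around this tube bounds a plane in $\HH^3$, so it is contractible in $H$. We take the tube associated to $e$ to be the double of the part of its strip with $r_0+3\leq s\leq|e|-r_0-3$, so that
\be
a_e=|e|-r_1.
\ee

Edges shorter than $r_1$ are short, so they are pairwise disjoint and none of them is a loop. Each remaining region of $X_\infty$ thus lies over a neighborhood of a single vertex or of a single such edge. It is a convex subset of $\HH^2$ bounded by three or four geodesics. These are at mutual distance at least six, since each is separated from the others by three units of strip. The points where they meet their segments $\beta$ are at bounded distance from each other, since we can travel between them along horizons for a distance of order $r_1$, crossing fibers of length $O(\epsilon)$ where necessary. Up to isometry these configurations of geodesics with marked points therefore lie in a fixed compact set.

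The double of such a region is a sphere with three or four round holes. On the two units of strip nearest each hole we use the flat metric, and away from the strips we use the round metric centered at one of the marked points. On the remaining unit of each strip we interpolate between the two conformal factors with a fixed cutoff function. By compactness this gives a junction of some universal size $\Lambda$. Theorem \ref{boundthm} now applies, with a universal $a_*$.

It remains to deal with tubes which come from short edges. The boundary circles of a junction obey one relation in its fundamental group, so a junction cannot have exactly one bad end. If a short edge gives a bad tube, then the junction at each of its ends lies over a single vertex whose other two edge ends are long, and at least one of these must also be bad. No two short edges share a vertex, so $\cB(M)$ contains at least as many long edges as short ones. Since $M\neq H$ it is not empty, and hence for $D>D_0\equiv r_1+2a_*$ we have
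\be
\sum_{e\in\cB(M)}(a_e-a_*)\geq\sum_{\text{long }e\in\cB(M)}(D-r_1-2a_*)\geq D-D_0.
\ee
The theorem now follows from \eqref{bound}.
\end{proof}

\section{A model for unitary evaporation}
We can now prove theorem \ref{mainthm}. We will construct each $X_n$ with a skeleton which is $(\ell/50)$-sparse, so that property (i) follows from theorem \ref{domthm} with $\ell_0=50D_0$. The head has length $L_n=\ell\sqrt{N-n}$. Let $m$ be the largest $n$ with $n\ell\leq L_n$, which is the Page time of the model. Since $N\geq6$, we have $2\leq m\leq N-2$.

We begin with a pure black hole. Gluing two right-angled hexagons with threefold symmetry gives a one-holed torus whose horizon has any desired length $L$, and whose spine is a theta graph with edges of length $L/6$. We take $X_0$ to be this surface with $L=L_0$. For $X_1$ we start with the same surface with $L=\ell$, and glue on a pair of pants with cuffs $(\ell,\ell,L_1)$. Since $L_1>2\ell$ this attaches a stick ending in a loop, and we place the stick at the midpoint of an edge. All edges other than the stick have length at least $\ell/12$.

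For $2\leq n\leq m$ we use a chain of $n-1$ pairs of pants. Set
\be
\sigma=\frac{L_n-n\ell}{2(n-1)},\qquad x_j=j\ell+2(j-1)\sigma,
\ee
so that $x_1=\ell$ and $x_n=L_n$. The pairs of pants have cuffs $(x_{j-1},\ell,x_j)$ for $j=2,\ldots,n$, with $x_1$ serving as the horizon of the first leg. We attach each new stick to the most recent loop, at the point opposite to that loop's own stick. The skeleton is then a chain of $n$ loops of length $\ell$ joined by sticks of length $\sigma$. The sticks are pairwise disjoint and all other edges have length at least $\ell/2$.

After the Page time we start from the chain of $m$ loops with $\sigma=0$, whose head has length $m\ell$. At each step $n=m+1,\ldots,N-1$ we glue on one more pair of pants, with cuffs $(x,\ell,L_n)$, leaving the rest of the surface alone. Here $x=m\ell$ at the first step and $x=L_{n-1}$ afterwards. We have $m\ell\leq L_m$, $L_{m+1}<(m+1)\ell$, and $0<L_{n-1}-L_n\leq(\sqrt2-1)\ell$. Each of these pairs of pants is therefore of theta type, with edges \eqref{uv} obeying
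\be\label{ranges}
0<u<0.71\ell,\qquad v>0.29\ell,\qquad x-u>0.7\ell,
\ee
and for $n>m+1$ we also have $u>\ell/2$. Initially each edge of positive length along the head is traversed once and has a leg on its other side, and covering an arc preserves this property.

We need to choose the covered arcs so that the skeleton stays sparse. Orient the head path, and call the points where it passes through a vertex \textit{marks}, counting the two ends of a stick of length zero as one. We will maintain the following condition: \textit{apart from the front endpoint of the newest edge, the marks are at least $0.1\ell$ from each other along the head.}
\bi
\item At step $m+1$ we center the covered arc on the last loop of the chain, which is a single edge of length $\ell$. Its endpoints are then more than $0.14\ell$ from the old vertices, so the condition holds. The covered arc may itself be a short edge, but it is disjoint from the sticks, and it never lies on the head again.
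\item At each later step, let $q$ be the front endpoint of the newest edge. We start the covered arc on that edge, at a distance of either $0.03\ell$ or $0.08\ell$ behind $q$. By \eqref{ranges} the arc then covers $q$, and it ends more than $0.4\ell$ from $q$ in both directions. The two possible endpoints are $0.05\ell$ apart, while the other marks are at least $0.1\ell$ apart, so at least one of the two is $0.02\ell$ or more from every mark. We choose that one. The starting point is more than $0.2\ell$ from the old mark behind it, and the new edge is longer than $0.29\ell$, so the condition is preserved.
\ei
The only edges which can be shorter than $\ell/50$ are thus the sticks and the arc covered at step $m+1$, and these are pairwise disjoint.

At $n=N-1$ the head has length $\ell$, so it is itself the last Hawking quantum. We take $X_N$ to be $X_{N-1}$ with the head renamed as a leg, and leave the black hole CFT in its vacuum. This completes the construction and proves (i).

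We now turn to (ii), which is immediate for $n=0$ and $n=N$. For $1\leq n\leq m$ every edge along a leg has the head on its other side. Lemma \ref{threadlem} then shows that any set $A$ of legs has entropy
\be\label{early}
S_A=\frac{|A|\ell}{4G},
\ee
which is attained by its horizons. If $n\ell<L_n$, every cuff other than a leg horizon runs along a stick of positive length or an edge of the initial torus. These edges have the head on both sides, so $\gamma$ is the only minimal surface for the full radiation.

For $m<n<N$ every edge along the head has a leg on its other side, so lemma \ref{threadlem} gives $S_R=L_n/4G$, which is attained by $\gamma'$. Any other minimal surface would be a union of cuffs not including $\gamma'$. The last pair of pants would then lie on the black hole side of it, so it would include the horizon of leg $n$. But that horizon runs along the arc covered at step $n$, which has positive length and has legs on both sides. Thus $\gamma'$ is unique, which proves (ii). In particular the whole body of the octopus, a smooth region of area $2\pi(n-1)$, lies in the entanglement wedge of the radiation after the Page time.

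Finally we check (iii). For $n\leq m$, no edge of positive length in $X_{n+1}$ has one of the first $n$ legs on both sides, so \eqref{early} holds for subsets of these legs in both geometries. For $m<n<N-1$, let $Y$ be the part of $X_{n+1}$ on the radiation side of the old head. The edges which separate the first $n$ legs from the other exits are precisely those of the old head path, so by lemma \ref{threadlem} the curve $\partial Y$ is minimal for those legs. Now let $Z$ be a region which contains some subset $A$ of them and no other exits. The usual cut-and-paste argument \cite{Headrick} gives
\be
|\partial(Z\cap Y)|\leq|\partial Z|+|\partial Y|-|\partial(Z\cup Y)|\leq|\partial Z|.
\ee
The minimization for $A$ can therefore be restricted to $Y$. The same is true in $X_n$, and $Y$ is the same surface in the two cases, so the entropies agree. The last step only renames an exit. This completes the proof of theorem \ref{mainthm}.

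\section{Discussion}
We have constructed a version of the evaporating octopus which needs neither an assumption about dominance nor an assumption about which geodesics compete. The size of the quanta is a fixed multiple of the AdS radius, however large the initial black hole is. The reason this is possible is that the competition between saddles is local: a tube which is long enough for its own neighborhood cannot be outvoted by the rest of the surface. Theorem \ref{boundthm} does not require $\Sigma$ to be connected, so for large enough $\ell$ it also justifies the information-losing model of \cite{AEH}, if we build that model from thermofield doubles and the one-holed tori used above. In that case it rules out dominance by Euclidean wormholes which join different components of $\Sigma$.

There are several things which we have not shown:
\bi
\item Our constants come partly from compactness arguments, so we do not have a numerical value for $\ell_0$. It would be interesting to know how close the optimal value is to the Hawking--Page value $2\pi$.
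\item We have compared smooth saddles of pure gravity one at a time. We have not summed over them or included off-shell configurations, and we have not considered matter fields, which can cause further phase transitions at higher genus \cite{BKZ}. We have also used the HRT formula rather than rederiving it from the replica manifolds.
\item Property (iii) is a necessary condition for the emission to leave the earlier radiation alone, and it holds at leading order in $c$. We have not constructed a Hamiltonian which acts only on the black hole and the new quantum and which produces our states exactly.
\item Our model describes one carefully chosen microstate. As in the hot wormholes of \cite{hot}, its entanglement is mostly bipartite, with each late quantum purifying the particular earlier quanta whose edges it covers. It does not scramble.
\ei
The last point suggests the next question. In a typical state every subset of the radiation should follow a Page curve, and a wormhole with this property would need a much thicker interior than ours. Theorem \ref{domthm} says nothing about such geometries, and the numerical results of \cite{MRW} give some reason to doubt that they dominate. Whether a scrambling octopus can be the dominant saddle of pure gravity remains open.

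\end{document}
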